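\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\pp{\mathfrak{p}}
\def\t{\mathrm{t}}
\def\Nm{\mathrm{Nm}}
\def\dv{\mathrm{div}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{An Ostrowski Theorem for Semirings\\ and the Arithmetic of their Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the real valuations on every semifield of positive functions with compact real locus, in any dimension. Each one is an average of logarithms over the real points plus a single further term, which comes from an absolute value or from a L\'evy functional at one real point. We also prove a local-global principle which determines the integral closure of ideals in subsemirings of number fields. Finally, we answer two questions of Chen, Hyde, Laurens, Piermarini, and Simons: similarity classes of ideals in $\NN$ factor uniquely into ideal primes in the manner of Kummer, and the types of the powers of a numerical semigroup need not have an exponential growth rate.
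\end{abstract}

\maketitle

\section{Introduction}

Ostrowski's theorem lists the ways of measuring a rational number, and algebraic number theory is organized around this list. The finite places give valuations and the infinite place does not. This distinction disappears if we give up subtraction. Positive numbers satisfy $\log(a+b) \geq \min\{\log a, \log b\}$, so the logarithm is a valuation on them, and so is $\log + \lambda v_p$ for every $\lambda \geq 0$.

Chen, Hyde, Laurens, Piermarini, and Simons \cite{CHLPS} recently began an algebraic number theory of semirings by asking what is lost in the passage from $\NN$ to $\ZZ$. They showed that these mixed valuations, encoded as Newton polygons, determine the integral closures of ideals in $\NN$. They describe the calculation of integral closures in other semirings as a challenging problem. This suggests the following question.

\begin{question}
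What are the valuations of a semiring, and how do they control its ideals?
\end{question}

\subsection{Results}

Let $\Lambda$ be a commutative $\QQ$-algebra and let $X$ be a nonempty set of ring homomorphisms $\Lambda \to \RR$ which is compact under pointwise convergence. Let $F$ be the set of elements of $\Lambda$ which are strictly positive on $X$. If these are all invertible, we call $F$ a \textbf{compact semifield}. Examples include the positive real numbers, the totally positive elements of a number field with a real place, and the rational, smooth, or continuous functions which are positive on a compact subset of $\RR^n$. A \textbf{valuation} on $F$ is a function $v : F \to \RR$ such that
\[
v(ab) = v(a) + v(b), \qquad v(a+b) \geq \min\{v(a), v(b)\}.
\]
Our main result determines all of them. No continuity or finiteness hypothesis is needed.

\begin{theorem}
\label{thm: ostrowski}
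The valuations on a compact semifield $F$ are exactly the following functions, where $\mu$ denotes a finite nonnegative Radon measure on $X$.
\begin{enumerate}
\item $v(f) = \int_X \log f \, d\mu - \log |f|$, where $|\cdot|$ is an ultrametric absolute value on $\Lambda$.
\item $v(f) = \int_X \log f \, d\mu - \lambda \log |\tau(f)|$, where $\tau : \Lambda \to \CC$ is a ring homomorphism and $0 \leq \lambda \leq \mu(X)$.
\item $v(f) = c \log \sigma(f) + L(\log f)$, where $c \geq 0$, $\sigma \in X$, and $L$ is a L\'evy functional at $\sigma$.
\end{enumerate}
\end{theorem}

L\'evy functionals are defined in Section~\ref{sec: families}. They are the algebraic form of the generator of a Markov process at a point. For instance, $(\log f)'(0)$ and $(\log f)''(0)$ are valuations of the third kind on the positive smooth functions on $[-1,1]$. Thus a valuation may involve all the real points at once, but it fails to be monotone at no more than one place. For number fields the third family is contained in the second. For $\QQ$ we find that the invariants of \cite{CHLPS}, together with the $v_p$, form a complete list up to scaling.

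Next we turn to ideals. Following \cite{CHLPS}, an element $a$ of a subsemiring $R$ of a field is \textbf{integral} over an ideal $A$ if $aB \subseteq AB$ for some nonzero finitely generated ideal $B$. In contrast with Noetherian domains, and with $\NN$, real valuations do not always detect integrality (Example~\ref{ex: rees fails}). There is nevertheless an exact criterion with one condition at each place.

Let $K$ be a number field with a nonempty set $\Sigma$ of real embeddings, and let $K^+$ be the set of elements positive at every $\sigma \in \Sigma$. We call $x \in K^+$ a \textbf{witness} at a place $u$ if $\sigma(x) < 1$ for all $\sigma \in \Sigma$ and
\begin{itemize}
\item $|x|_u \geq 1$, if $u$ is finite,
\item $|\tau(x)| > \sigma(x)$ for all $\sigma \in \Sigma \setminus \{\tau\}$, if $u$ is given by an embedding $\tau : K \to \CC$.
\end{itemize}
Subfields of $K$ are equipped with the restrictions of the embeddings in $\Sigma$.

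\begin{theorem}
\label{thm: local global}
Let $R$ be a subsemiring of $K$ which generates $K$ and is not a ring, and let $\Sigma$ be the set of real embeddings which are nonnegative on $R$. Let $A \subseteq R$ be a nonzero ideal, let $a \in R$ be nonzero, and let
\[
M := \{a_1 \cdots a_k / a^k : k \geq 1,\ a_i \in A \setminus \{0\}\}.
\]
Then $a$ is integral over $A$ if and only if either $1 \in M$, or there is a subfield $K' \subseteq K$ such that $M \cap K'$ contains a witness at every place of $K'$.
\end{theorem}

The principle behind this result, Theorem~\ref{thm: stable}, also contains Lind's theorem that every Perron number is the spectral radius of a nonnegative integer matrix. For the totally positive integers of a totally real field it leads to a Newton polygon criterion (Theorem~\ref{thm: totally positive}), of which \cite[Thm.~1.6]{CHLPS} is the case $K = \QQ$.

Our last two results concern $\NN$ itself. Nonzero ideals $A$ and $B$ are \textbf{similar} if $AC = BC$ for some nonzero ideal $C$. Unique factorization fails for similarity classes, and \cite[Sec.~3.4]{CHLPS} asks whether some extension of them could resolve this failure. Define an \textbf{ideal prime} to be either a prime number or a pair $(p,x)$, where $p$ is prime and $x > 1$ is a rational number with $v_p(x) < 0$ which is not a perfect power.

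\begin{theorem}
\label{thm: kummer}
The monoid of similarity classes of nonzero ideals in $\NN$ embeds in the free commutative monoid on the ideal primes, and the embedding is an isomorphism on groups of fractions.
\end{theorem}

The Frobenius numbers and genera of the ideal powers $A^k$ of a numerical semigroup have a well-defined exponential growth rate \cite[Thm.~1.7]{CHLPS}. Question~4.4 of \cite{CHLPS} asks whether the same holds for the type $\t(A^k)$, the number of pseudo-Frobenius numbers. The answer is no.

\begin{theorem}
\label{thm: type}
Let $\PP$ be any union of residue classes modulo $q \geq 2$. There is a numerical semigroup $A$ such that $\t(A^k) = O(k)$ for $k \in \PP$ and $\t(A^k) \geq 2^k$ for $k \notin \PP$. In particular, $\lim_{k\to\infty} \log \t(A^k)/k$ need not exist.
\end{theorem}

Theorem~\ref{thm: ostrowski} is proved in Section~\ref{sec: valuations}, Theorem~\ref{thm: local global} in Section~\ref{sec: closure}, and Theorems~\ref{thm: kummer} and~\ref{thm: type} in Section~\ref{sec: N}.

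\subsection{Motivation}

Borger \cite{Borger} proposed treating positivity as integrality at the archimedean place, and \cite{CHLPS} looks to semirings for parallels between that place and the finite ones. Theorems~\ref{thm: ostrowski} and~\ref{thm: local global} supply such a parallel: over a number field every place, finite or infinite, contributes one family of valuations and one condition for integrality.

The general formalism of valuations and integral closure for semirings has been developed by Jun \cite{Jun}, Tolliver \cite{Tolliver}, and Friedenberg and Mincheva \cite{FM}, largely with idempotent semirings in view. Inequalities mixing $v_p$ with the real absolute value appear in the work of Kala and Korbel\'a\v r \cite{KK} on subsemirings of $\QQ^+$. Derivations at a real point also occur in Fritz's comparison theorems for preordered semirings \cite{Fritz}. Our L\'evy functionals are modeled on Courr\`ege's positive maximum principle \cite{Courrege}. The use of lattice points in a convex region in Theorem~\ref{thm: stable} follows Lind \cite{Lind}, who treats a single algebraic integer.

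We do not treat semifields with noncompact real locus, such as the fractions of $\NN[T]$, and our criterion for integrality is limited to number fields.

\section{Valuations on Compact Semifields}
\label{sec: valuations}

Fix $\Lambda$, $X$, and $F$ as in the introduction. Inequalities between elements of $\Lambda$ are pointwise on $X$, and $\|g\| := \max_X |g|$. By the Stone--Weierstrass theorem $\Lambda$ has dense image in $C(X)$. Hence a ring homomorphism $\tau : \Lambda \to \CC$ with $|\tau(g)| \leq \|g\|$ for all $g$ belongs to $X$.

An \textbf{absolute value} on $\Lambda$ means a multiplicative seminorm with $|1| = 1$. By Ostrowski's theorem for fields, it is either ultrametric or of the form $|\tau(\cdot)|^t$ with $\tau : \Lambda \to \CC$ and $t > 0$.

\subsection{Three Families}
\label{sec: families}

We extend $\QQ$-linear maps on $\Lambda$ linearly to $\Lambda_\RR := \Lambda \otimes_\QQ \RR$ and $\Lambda_\CC := \Lambda \otimes_\QQ \CC$.

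\begin{definition}
A \textbf{L\'evy functional} at $\sigma \in X$ is a $\QQ$-linear map $L : \Lambda \to \RR$ such that $L(1) = 0$ and $L(g^2 f) \geq 0$ for all $f \in F$ and all $g \in \Lambda_\RR$ with $\sigma(g) = 0$.
\end{definition}

For such a $g$ we have $|L(g^2h)| \leq L(g^2)\|h\|$ for $h \in \Lambda$. So there is a nonnegative measure $\nu_g$ with $L(g^2 h) = \int h \, d\nu_g$ for all $h \in \Lambda_\RR$. Now let $f_1, \ldots, f_d \in \Lambda$. Polarization and Taylor's formula at the point $(\sigma(f_i))_i$ show that the functional $P \mapsto L(P(f_1, \ldots, f_d))$ on real polynomials is continuous for the $C^2$ norm on any compact box containing the image of $X$. It therefore extends to smooth functions. This defines $L(\log f)$ for $f \in F$. Approximating $\log$ by polynomials shows that $L(\log f_1f_2) = L(\log f_1) + L(\log f_2)$.

\begin{lemma}
\label{lemma: converse}
The functions listed in Theorem~\ref{thm: ostrowski} are valuations.
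\end{lemma}

\begin{proof}
The function $\int \log f \, d\mu$ is increasing in $f$, so adding it to a valuation gives a valuation. This proves (1), and it reduces (2) to the case $\lambda = \mu(X) = 1$ and (3) to the case $c = 0$.

For (2), the geometric mean $G(f) := \exp \int \log f \, d\mu$ is superadditive. Hence
\[
\frac{G(a+b)}{|\tau(a+b)|} \geq \frac{G(a) + G(b)}{|\tau(a)| + |\tau(b)|} \geq \min\Big\{\frac{G(a)}{|\tau(a)|}, \frac{G(b)}{|\tau(b)|}\Big\}.
\]
For (3), let $x \in F$, $t := \sigma(x)$, and $\theta := t/(1+t)$. The function $\log(1+T) - \theta \log T$ attains its minimum on $(0,\infty)$ at $t$. So it is a constant plus $(T-t)^2\Psi(T)$ with $\Psi \geq 0$ smooth. Thus $v(1+x) - \theta v(x) = \int \Psi(x) \, d\nu_{x-t} \geq 0$, which gives $v(1+x) \geq \min\{0, v(x)\}$.
\end{proof}

\subsection{Finding an Absolute Value}

The measures in Theorem~\ref{thm: ostrowski} come from the following lemma.

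\begin{lemma}
\label{lemma: separation}
Let $\varphi, \psi : F \to \RR$ be group homomorphisms. Suppose that $\psi(\pi) > 0$ for some $\pi \in F$ with $\pi < 1$, and that $\varphi(x) \geq 0$ whenever $x < 1$ and $\psi(x) > 0$. Then $\varphi(f) = \kappa \psi(f) - \int \log f \, d\mu$ for some $\kappa \geq 0$ and some nonnegative measure $\mu$.
\end{lemma}

\begin{proof}
Let $\iota(f) := (-\log f, \psi(f)) \in C(X) \oplus \RR$. If $\iota(f) \geq 0$, then $\varphi(f^n \pi) \geq 0$ for all $n$, so $\varphi(f) \geq 0$. Thus $\varphi$ defines a positive functional on the $\QQ$-span of $\iota(F)$. This span contains the order unit $\iota(\pi)$, so by the Hahn--Banach theorem the functional extends positively to $C(X) \oplus \RR$. A positive $\QQ$-linear functional is continuous and hence $\RR$-linear. Now apply the Riesz representation theorem.
\end{proof}

For the rest of the section let $v$ be a valuation on $F$, and let
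\[
V := \{f \in F : v(f) \geq 0\} \cup \{0\}, \qquad S := \{x \in F : x < 1,\ v(x) > 0\}.
\]
Note that $V$ is a semiring.

\begin{proposition}
\label{prop: dichotomy}
Either $v$ belongs to family (1) or (2), or $S$ is nonempty and the following holds.
\begin{enumerate}
\item[($*$)] If $\|g\| < 1$ and $\varepsilon > 0$, then for all large $n$ we have $g^n = x - y$ with $x, y \in V$ and $x + y < \varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $S$ is empty, apply Lemma~\ref{lemma: separation} with $\varphi = -v$ and $\psi = -\log \sigma$ for any $\sigma \in X$. This puts $v$ in family (2) with $\lambda = 0$. Otherwise fix $\pi \in S$ and let $\rho := \|\pi\| < 1$. For $g \in \Lambda$ define
\[
\mathcal{N}(g) := \inf \Big\{ \sum_i \rho^{k_i} : g = \sum_i \pm \pi^{k_i} s_i,\ k_i \in \ZZ,\ s_i \in V,\ s_i \leq 1 \Big\},
\]
where the sums are finite. Every $f \in F$ has $\pi^k f \in S$ for large $k$, so $\mathcal{N}$ is a finite submultiplicative seminorm. By Berkovich's spectral radius formula \cite[Thm.~1.3.1]{Berkovich}, $\lim \mathcal{N}(g^n)^{1/n}$ is the maximum of $|g|$ over all absolute values $|\cdot| \leq \mathcal{N}$.

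Suppose each of these absolute values has the form $|\sigma(\cdot)|^t$ with $\sigma \in X$. Then $\|g\| < 1$ implies $\mathcal{N}(g^n) \to 0$. In a representation with $\sum \rho^{k_i} < \min\{\varepsilon, 1\}$ every $k_i$ is positive. Collecting the terms of each sign gives ($*$).

Otherwise choose $|\cdot| \leq \mathcal{N}$ not of this form. Since $|x| \leq 1$ on $S$, Lemma~\ref{lemma: separation} gives
\[
-\log|f| = \kappa v(f) - \int \log f \, d\mu.
\]
Suppose $\kappa = 0$. Then $\mu \neq 0$ because $|\pi| < 1$. So $|2| = 2^{\mu(X)} > 1$ and $|\cdot| = |\tau(\cdot)|^{\mu(X)}$ for some $\tau$, with $|\tau(f)| \leq \|f\|$ on $F$. Writing $g = (g+r) - r$ for rational $r > \|g\|$ gives $|\tau(g)| \leq 3\|g\|$ on $\Lambda$, and taking powers removes the $3$. Hence $\tau \in X$, a contradiction. Therefore $\kappa > 0$ and $v$ has the form (1) or (2). The inequality $\lambda \leq \mu(X)$ follows from $v(2) \geq 0$.
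\end{proof}

\subsection{Automatic Continuity}

We now show that ($*$) forces $v$ to be analytic. Write $\|P\|_1$ for the sum of the absolute values of the coefficients of a polynomial or power series $P$.

\begin{proposition}
\label{prop: continuity}
Suppose ($*$) holds.
\begin{enumerate}
\item There is some $c \geq 0$ such that $v(r) = c \log r$ for all rational $r > 0$.
\item If $g = (g_1, \ldots, g_d) \in \Lambda^d$ with all $\|g_j\| < 1$, then there are $C, \delta > 0$ such that
\[
|v(1 + P(g))| \leq C\|P\|_1
\]
for all $P \in \QQ[T_1, \ldots, T_d]$ with $\|P\|_1 \leq \delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $g$ as in (2), choose $n$ and $x_j, y_j \in V$ with $g_j^n = x_j - y_j$ and $s := \sum_j (x_j + y_j) < 1/2$. Let $I \subseteq \QQ$ be a set with $0 \in I = -I$. Let $D$ be the set of sums $\sum_\alpha c_\alpha g^\alpha$ with $c_\alpha \in I$ and $0 \leq \alpha_j < n$.

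\emph{Claim.} Suppose that $\gamma \leq 0$, and that $1 - s + h \in F$ and $v(1 - s + h) \geq \gamma$ for all $h \in D$. Then $1 + P(g) \in F$ and $v(1 + P(g)) \geq \gamma$ for all polynomials $P$ with coefficients in $I$.

Let $z_1, \ldots, z_{2d}$ list the $x_j$ and $y_j$. Substituting $g_j^n = x_j - y_j$ and expanding writes $P(g)$ as a combination of distinct words in the letters $z_i$ with coefficients in $D$. Such a combination has the form $h + \sum_i z_i h_i$, where $h \in D$ and each $h_i$ is a combination of shorter words. The claim follows by induction, starting from the empty combination, from the identity
\[
1 + h + \sum_i z_i h_i = (1 - s + h) + \sum_i z_i(1 + h_i).
\]

(1) Let $p$ be an odd prime and $\ell := 2p$. Take $d = 1$, $g_1 = 1/\ell$, and $I = \{j/\ell^4 : j \in \ZZ,\ |j| \leq \ell\}$. Then $D$ is a finite subset of $[-1/4, 1/4]$, so the claim applies. By base $\ell$ expansion, $v$ is bounded below near $1$ in $\ZZ[1/\ell]$. Let $c := v(2)/\log 2$. There are numbers $2^ap^b$ arbitrarily close to $1$ with $b$ arbitrarily large of either sign, and they satisfy $v(2^ap^b) = b(v(p) - c\log p) + O(1)$. Hence $v(p) = c \log p$.

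(2) Let $m := n^d$, $\delta_0 := 1/(4m)$, and $I := \QQ \cap [-\delta_0, \delta_0]$. For $h = \sum c_\alpha g^\alpha \in D$ we have
\[
1 - s + h = \sum_\alpha \sum_{\pm} \Big(\frac{1}{2m} \pm c_\alpha\Big)\Big(1 - s \pm \frac{g^\alpha}{2}\Big).
\]
The first factors are rational numbers which are at least $\delta_0$, and the second lie in a fixed finite subset of $F$. By (1) and the claim, there is some $\gamma \leq 0$ such that $v(1 + P(g)) \geq \gamma$ whenever $\|P\|_1 \leq \delta_0$. If $0 < \|P\|_1 \leq \delta_0/2$, we may apply this to $(1+P)^k - 1$ with $k = \lfloor \delta_0/(2\|P\|_1) \rfloor$. Thus $v(1 + P(g)) \geq \gamma/k$, which is the required lower bound.

For the upper bound let $\|P\|_1 \leq \delta_0/4$ and $h := P(g)$. Then
\[
\frac{2}{1+h} = \Big(1 + 2\sum_{0 < i < k} (-h)^i\Big) + \Big(1 + \frac{2(-h)^k}{1+h}\Big).
\]
The first summand has valuation at least $\gamma$. Applying the lower bound to the pair $(2h, 1/(4 + 4h))$ shows that the second has valuation at least $-o(1)$ as $k \to \infty$. Hence $v(1+h) \leq v(2) - \gamma$. Taking powers as before makes this bound linear in $\|P\|_1$.
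\end{proof}

Next we remove the constant $c$.

\begin{proposition}
\label{prop: homogeneous}
If $S$ is nonempty and ($*$) holds, then $v(f) = \int \log f \, d\mu + v_1(f)$, where $\mu$ is a nonnegative measure and $v_1$ is a valuation vanishing on $\QQ_{>0}$.
\end{proposition}

\begin{proof}
By a \emph{cone} we mean the $\QQ_{\geq 0}$-span of a nonempty finite subset of $F$. Let $I$ be the cone spanned by $x_1, \ldots, x_n \in S$. We claim that no cone $J$ satisfies $J \subseteq IJ$. Otherwise let $E \subseteq F$ be a finite set spanning $J$ and fix $e \in E$. For every $N$ we can write
\[
e = \sum_{|\alpha| = N,\ e' \in E} q_{\alpha, e'} \, x^\alpha e'
\]
with $q_{\alpha,e'} \in \QQ_{\geq 0}$. Let $r_N$ be the sum of the terms with $q_{\alpha, e'} < N^{-n-1}$. Then $r_N/e$ is a polynomial of norm $O(1/N)$ in the $x_i$ and fixed small multiples of the $e'/e$. So $v(e - r_N) \to v(e)$ by Proposition~\ref{prop: continuity}(2). On the other hand, each term of $e - r_N$ has valuation at least $N \min_i v(x_i) - O(\log N)$ by Proposition~\ref{prop: continuity}(1). This contradiction proves the claim.

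We now use Lorenzen's construction \cite{Lorenzen}. The Grothendieck group of the multiplicative monoid of cones is a lattice-ordered group with $[I] \vee [J] = [I+J]$, and the claim says that $[I] \not\geq 1$. Every abelian lattice-ordered group embeds, as a lattice and a group, in a product of totally ordered groups. So $[I] < 1$ in some factor. Sending $f$ to the image of $[\QQ_{\geq 0}f]^{-1}$ in this factor, written additively, gives a valuation with values in a totally ordered group. It vanishes on $\QQ_{>0}$ and is positive on the $x_i$. An ultraproduct over the finite subsets of $S$ gives such a valuation $v_0$ which is positive on all of $S$.

Fix $\pi \in S$. For each $f \in F$ we have $\pi^k f^{\pm 1} \in S$ for large $k$, so $|v_0(f)| \leq k v_0(\pi)$. Therefore
\[
v_1(f) := \inf\{a/b : a, b \in \ZZ,\ b > 0,\ b v_0(f) \leq a v_0(\pi)\}
\]
is a real valuation. It vanishes on $\QQ_{>0}$, is nonnegative on $S$, and has $v_1(\pi) = 1$. Lemma~\ref{lemma: separation} gives $v_1(f) = \kappa v(f) - \int \log f \, d\mu$. If $\kappa = 0$, then $v_1(2) = 0$ forces $\mu = 0$, contradicting $v_1(\pi) = 1$. Now divide by $\kappa$.
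\end{proof}

\subsection{The Infinitesimal Case}

A \textbf{Pontryagin space of index one} is the orthogonal sum of a Hilbert space and a negative definite line. Naimark \cite{Naimark} proved that a commuting family of unitary operators on such a space has a common eigenvector $\xi \neq 0$ with $[\xi, \xi] \leq 0$. This eigenvector will give us the point $\sigma$.

\begin{proposition}
\label{prop: levy}
Suppose $v$ vanishes on $\QQ_{>0}$ and satisfies the conclusion of Proposition~\ref{prop: continuity}(2). Then $v(f) = L(\log f)$ for a L\'evy functional $L$ at some $\sigma \in X$.
\end{proposition}

\begin{proof}
First we construct $L$. Fix $g = (g_1, \ldots, g_d)$ with $\|g_j\| < 1$, and let $\mathcal{A}$ be the Banach algebra of real power series in $d$ variables with $\|P\|_1 < \infty$. Let $P$ and $P'$ be rational polynomials near $1$. Multiplying both by a rational polynomial close to $P^{-1}$ shows that $v(P(g)) - v(P'(g)) = O(\|P - P'\|_1)$. So $P \mapsto v(P(g))$ extends to a continuous local homomorphism $\tilde v$ near $1 \in \mathcal{A}$. Hence $\tilde v(e^H) = \ell(H)$ for small $H$, where $\ell$ is a bounded linear functional on $\mathcal{A}$.

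Since $g$ was arbitrary, the limit $L(h) := \lim_{t \to 0} v(1+th)/t$ over rational $t$ exists for all $h \in \Lambda$, and $L(P(g)) = \ell(P)$. Thus $L$ is $\QQ$-linear and $L(1) = 0$. Take $d = 1$ and a rational $0 < r < 1$. Multiplying by polynomials close to $(1 - tT)^{-1}$ shows that $v(1 - tg_1) - \ell(\log(1 - tT))$ takes the same value at any two sufficiently close rational $t \in [0,r]$. So it is zero, and
\begin{equation}
\label{eqn: series}
v(1-h) = -\sum_{n \geq 1} \frac{L(h^n)}{n} \qquad \text{whenever } \|h\| < 1.
\end{equation}

Next we use the valuation inequality. By continuity and $v(2) = 0$, we have $\tilde v((P+P')/2) \geq \min\{\tilde v(P), \tilde v(P')\}$ near $1$. If $\ell(H) = 0$, this gives $\ell(\log \cosh tH) \geq 0$ for small $t$, and so $\ell(H^2) \geq 0$. Therefore the Hermitian form
\[
[h, h'] := L(h \overline{h'})
\]
on $\Lambda_\CC$ is positive semidefinite on $\ker L$. If it is semidefinite everywhere, then $[1,1] = 0$ and the Cauchy--Schwarz inequality give $L = 0$, and we are done.

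Otherwise choose $e$ with $[e,e] = -1$. The separated completion of $\Lambda_\CC$ for the seminorm $\|h\|_e^2 := [h,h] + 2|[h,e]|^2$ is a Pontryagin space of index one. Since $|[h,h']| \leq \|h\|_e \|h'\|_e$, different choices of $e$ give equivalent seminorms. Hence every bijective isometry of the form extends to a unitary operator on the completion.

For $h \in \Lambda$ the element $1 + h^2 \in F$ is invertible, and multiplication by $u_h := (1+ih)/(1-ih)$ is such an isometry. Let $\xi$ be the common eigenvector given by Naimark's theorem. The kernel of $[\,\cdot\,, \xi]$ is a hyperplane in $\Lambda_\CC$. It is stable under $(u_h + 1)/2 = (1 - ih)^{-1}$, which acts on the quotient line by a nonzero scalar, and so it is stable under $h$. Thus it is the kernel of a homomorphism $\sigma : \Lambda_\CC \to \CC$, and $[\,\cdot\,, \xi]$ is a nonzero multiple of $\sigma$. If $h \in \Lambda$ has $\|h\| < 1$, the boundedness of the functionals $\ell$ gives $\|h^n\|_e \to 0$, so $|\sigma(h)| < 1$. Therefore $\sigma \in X$.

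The orthogonal complement of a negative vector is positive definite, so it cannot contain $\xi$. Hence $L(h^2) \geq 0$ for all $h \in \Lambda_\RR$ with $\sigma(h) = 0$. Every $f \in F$ is a positive rational multiple of some $1 - rg_1$ as above. Approximating $\sqrt{1 - rT_1}$ in $\mathcal{A}$ by polynomials gives $L(h^2 f) \geq 0$. Thus $L$ is a L\'evy functional at $\sigma$, and \eqref{eqn: series} shows that $v(f) = L(\log f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: ostrowski}]
By Lemma~\ref{lemma: converse} and Propositions~\ref{prop: dichotomy} and~\ref{prop: homogeneous}, it remains to treat $v(f) = \int \log f \, d\mu + v_1(f)$ when ($*$) holds. Both $v$ and the integral satisfy the estimate of Proposition~\ref{prop: continuity}(2), so $v_1$ does too. Thus $v_1(f) = L_1(\log f)$ for a L\'evy functional $L_1$ at some $\sigma$. Then $L(h) := L_1(h) + \int (h - \sigma(h)) \, d\mu$ is also a L\'evy functional at $\sigma$, and $v(f) = \mu(X)\log\sigma(f) + L(\log f)$.
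\end{proof}

\begin{corollary}
\label{cor: number field}
Let $K$ be a number field with a nonempty set $\Sigma$ of real embeddings. The valuations on $K^+$ are the functions
\[
v(x) = \sum_{\sigma \in \Sigma} \mu_\sigma \log \sigma(x) - \lambda \log |x|_u,
\]
where $u$ is a place of $K$ and $\mu_\sigma, \lambda \geq 0$. If $u$ is infinite, we normalize $|x|_u = |\tau(x)|$ and require $\lambda \leq \sum \mu_\sigma$.
\end{corollary}

\begin{proof}
Let $L$ be a L\'evy functional at $\sigma$, and let $g \in K \otimes \RR$ be the idempotent generating $\ker \sigma$. Then $L(h) = L(g^2h) + \sigma(h)L(1-g) = \int (h - \sigma(h)) \, d\nu_g$. So family (3) is contained in family (2).
\end{proof}

\section{Integral Closure in Number Fields}
\label{sec: closure}

\subsection{The Local-Global Principle}

We first identify the semifields that arise, by a standard application of Krivine's representation theorem \cite{Krivine}. Let $P$ be a subsemiring of a $\QQ$-algebra $\Lambda$ with $\QQ_{\geq 0} \subseteq P$, $-1 \notin P$, and $\Lambda = \NN - P$. The theorem says that the set $X$ of homomorphisms $\Lambda \to \RR$ which are nonnegative on $P$ is nonempty and compact, and that $P$ contains every element strictly positive on $X$.

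\begin{lemma}
\label{lemma: fractions}
With $R$ and $\Sigma$ as in Theorem~\ref{thm: local global}, $\Sigma$ is nonempty and the semifield $P$ of fractions of $R$ is $K^+ \cup \{0\}$.
\end{lemma}

\begin{proof}
If $-1 \in P$, then $R$ contains $\pm r$ for some $r \neq 0$. So it contains $r\ZZ[r]$, hence a negative integer, hence $-1$, contrary to assumption. Choose a $\QQ$-basis of $K$ in $R$ and let $e$ be its sum. For $g \in K$ and large $m \in \NN$ we have $me - ge \in P$, so $m - g \in P$. Now apply Krivine's theorem.
\end{proof}

Let $M \subseteq K^+$ be closed under multiplication. We call a nonempty finite set $E \subseteq K^+$ \textbf{$M$-stable} if every element of $E$ is a sum of products $xe$ with $x \in M$ and $e \in E$.

\begin{theorem}
\label{thm: stable}
An $M$-stable set exists if and only if either $1 \in M$, or there is a subfield $K'$ such that $M \cap K'$ contains a witness at every place of $K'$.
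\end{theorem}

\begin{proof}
Suppose $E$ is $M$-stable. Form a directed multigraph on $E$ with one edge $\epsilon : e \to e'$ for each summand $x_\epsilon e'$ of $e$. Passing to a terminal component, we may assume the graph is strongly connected. The weights $p_\epsilon := x_\epsilon e'/e \in K^+$ on the edges leaving each vertex sum to $1$. Every nonzero nonnegative integer circulation $(n_\epsilon)$ gives an element
\[
\prod_\epsilon p_\epsilon^{n_\epsilon} = \prod_\epsilon x_\epsilon^{n_\epsilon} \in M.
\]
If the graph is a single cycle, then $1 \in M$. Otherwise every cycle meets a vertex with at least two outgoing edges, so all these elements are less than $1$ on $\Sigma$. Let $K'$ be the field generated by the $p_\epsilon$.

If $u$ is a finite place of $K'$, then each vertex has an outgoing edge with $|p_\epsilon|_u \geq 1$. Following these edges we find a cycle, which gives a witness at $u$.

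Now let $\tau : K' \to \CC$ be an embedding. Let $s_e \geq 1$ be the sum of $|\tau(p_\epsilon)|$ over the edges leaving $e$, and give these edges the probabilities $q_\epsilon := |\tau(p_\epsilon)|/s_e$. Let $(\pi_e)$ be the stationary distribution of this Markov chain. Then $n_\epsilon := \pi_e q_\epsilon$ is a positive real circulation. For $\sigma \in \Sigma$, Gibbs' inequality gives
\[
\sum_\epsilon n_\epsilon \log \frac{|\tau(p_\epsilon)|}{\sigma(p_\epsilon)} = \sum_e \pi_e \Big( \log s_e + \sum_{\epsilon \text{ leaving } e} q_\epsilon \log \frac{q_\epsilon}{\sigma(p_\epsilon)} \Big) \geq 0.
\]
Equality forces all $s_e = 1$, and then $\tau(p_\epsilon) = q_\epsilon = \sigma(p_\epsilon)$, so that $\tau = \sigma$ on $K'$. The strict inequalities persist for a nearby rational circulation. Clearing denominators gives a witness at $\tau$.

For the converse, if $1 \in M$ we take $E = \{1\}$. Otherwise we may assume $K' = K$. Let $J$ be the set of nonempty sums of elements of $M$, and let $\tau$ range over the infinite places outside $\Sigma$. The witnesses give us the following.
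\begin{enumerate}
\item The image of $J$ is dense in $\RR_{>0}^\Sigma$. Indeed, if $x$ is a witness at $\sigma$ and $t > 0$, then $\lceil t/\sigma(x)^N \rceil x^N$ tends to $t$ at $\sigma$ and to $0$ on the rest of $\Sigma$.
\item There are $z_\tau \in J$, arbitrarily small on $\Sigma$, with $|\tau(z_\tau)| \geq 2$. Take $\lceil 2/|\tau(x)|^N \rceil x^N$, where $x$ is a witness at $\tau$ and $N$ is large.
\item There are $b_1, \ldots, b_n \in M$, with sum arbitrarily small on $\Sigma$, such that $\OO_K \subseteq \sum b_i\OO_K$. Any one witness serves for almost all finite places, so finitely many serve for all of them. Take their powers.
\end{enumerate}
Arrange that $s := \sum b_i + \sum z_\tau \leq 1/4$ on $\Sigma$. In $K \otimes \RR$ consider the regions
\[
\Omega := \{y : |\sigma(y) - 2| \leq 1,\ |\tau(y)| \leq 1\}, \qquad \Omega' := \{y : |\sigma(y) - 2| \leq \tfrac12,\ |\tau(y)| \leq \tfrac12\},
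\]
where the conditions are imposed for all $\sigma$ and $\tau$. Every $f \in \Omega$ can be written as
\begin{equation}
\label{eqn: real solution}
f = \sum_i b_i y_0 + \sum_\tau z_\tau y_\tau + xy, \qquad y_0, y_\tau, y \in \Omega',
\end{equation}
with $x$ in a fixed finite subset of $J$. To see this, let $y_0$ have coordinates $2$ on $\Sigma$ and $0$ elsewhere. Let $y_\tau$ differ from $y_0$ only in having $\tau$-coordinate $\tau(f)/\tau(z_\tau)$. What remains of $f$ vanishes outside $\Sigma$ and has coordinates $\sigma(f - 2s) \in [1/2, 3]$. So $x$ and $y$ exist by (1) and compactness.

Let $E := \OO_K \cap T\Omega$ for a large real number $T$. If $e \in E$, then \eqref{eqn: real solution} gives $e = \sum_j w_j Ty_j$, where the $w_j$ list the $b_i$, the $z_\tau$, and $x$. Round each $Ty_j$ to a nearest $e_j \in \OO_K$. The error $e - \sum w_je_j$ is bounded independently of $T$, and by (3) it lies in the lattice $\sum w_j\OO_K$. There are finitely many such errors, so a bounded correction of the $e_j$ gives $e = \sum w_j e_j$. For large $T$ the set $E$ is nonempty and contains the corrected $e_j$. Thus $E$ is $M$-stable.
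\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: local global}]
If $aB \subseteq AB$, then the nonzero generators of $B$ form an $M$-stable set. Conversely, let $E$ be $M$-stable. By Lemma~\ref{lemma: fractions} we may scale $E$ into $R$. Then $a^nE \subseteq \sum_{k=1}^n a^{n-k}A_0^k\langle E \rangle$ for some $n$ and some finitely generated ideal $A_0 \subseteq A$. Hence $B := (A_0 + \langle a \rangle)^{n-1}\langle E \rangle$ satisfies $aB \subseteq A_0B$. Now apply Theorem~\ref{thm: stable}.
\end{proof}

\begin{example}
Let $\alpha > 1$ be a Perron number, let $K = \QQ(\alpha)$ with its given real embedding, and let $M = \{\alpha^{-k} : k \geq 1\}$. Then $\alpha^{-1}$ is a witness at every place, so there is an $M$-stable set $E$. For large $n$, multiplication by $\alpha$ preserves the $\NN$-span of $\bigcup_{0 \leq j<n} \alpha^{-j}E$. Thus $\alpha$ is an eigenvalue of a nonnegative integer matrix with a positive eigenvector. This is Lind's theorem \cite{Lind}, apart from his refinement that the matrix can be chosen primitive.
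\end{example}

\subsection{Totally Positive Integers}

Let $K$ be totally real, and let $\OO_K^+$ be the semiring consisting of $0$ and the totally positive integers. For a prime $\pp$ of $K$ and a nonzero ideal $A \subseteq \OO_K^+$, define the \textbf{Newton polygon}
\[
N_\pp(A) := \mathrm{conv}\{(v_\pp(b), \log \Nm(b)) : b \in A \setminus \{0\}\} + \RR_{\geq 0}^2.
\]

\begin{theorem}
\label{thm: totally positive}
For nonzero $a \in \OO_K^+$ the following are equivalent.
\begin{enumerate}
\item $a$ is integral over $A$.
\item $a^k \in A^k$ for some $k \geq 1$.
\item Either $a^k$ is a product of $k$ elements of $A$ for some $k \geq 1$, or for every $\pp$ there is some $\varepsilon > 0$ with $(v_\pp(a), \log\Nm(a) - \varepsilon) \in N_\pp(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (2) holds, then $\{1\}$ is $M$-stable, which gives (1). A witness $x \in K'$ at the place below $\pp$ has $\Nm(x) < 1$ and $v_\pp(x) \leq 0$. So (1) implies (3) by Theorem~\ref{thm: local global}.

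It remains to deduce (2) from the second alternative in (3). Taking rational convex combinations, we find for each $\pp$ some $k$ and $b \in A^k$ with $\Nm(b) < \Nm(a^k)$ and $v_\pp(b) \leq v_\pp(a^k)$. Any one such $b$ serves for almost all $\pp$. After taking powers we obtain $b_1, \ldots, b_n \in A^k$, for a common $k$, with $\Nm(b_i) < \Nm(a^k)$ and $a^k \in \sum b_i\OO_K$. By Dirichlet's unit theorem, after taking further powers and multiplying by totally positive units, we may assume that $b_i < a^k$ in every embedding.

Write $a^{kj} = \sum_{|\alpha| = j} c_\alpha b^\alpha$ with $c_\alpha \in \OO_K$. Fix a finite set $D \subseteq \OO_K^+$ of representatives modulo $b_1$. If $\alpha_i > 0$ for some $i > 1$, we may subtract $rb_1$ from $c_\alpha$ and add $rb_i$ to the coefficient of $b^\alpha b_1/b_i$. Doing this in order of increasing $\alpha_1$, we move every coefficient into $D$ except that of $b_1^j$. There are $O(j^n)$ terms with coefficients in $D$, so for large $j$ their sum is less than $a^{kj}$ in every embedding. The remaining coefficient is then totally positive, and $a^{kj} \in A^{kj}$.
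\end{proof}

When $K = \QQ$, a point on the lower boundary of a Newton polygon always satisfies the first alternative in (3), and we recover \cite[Thm.~1.6]{CHLPS}. In general the strict inequality is needed.

\begin{example}
\label{ex: rees fails}
Let $K = \QQ(\sqrt5)$. The elements $\pi := (7 + \sqrt5)/2$ and $\rho := (9 + \sqrt5)/2$ have norms $11$ and $19$. Let $\pi'$ and $\rho'$ be their conjugates, and put $A := \langle \pi\rho, \pi'\rho' \rangle$ and $a := \pi\rho'$. A valuation which is nonnegative on $\OO_K^+$ vanishes on units, so by Corollary~\ref{cor: number field} it is $c\log\Nm + \lambda v_\pp$. Hence $v(a) \geq \min_{b \in A \setminus \{0\}} v(b)$ for all such $v$. However, the only nonzero elements of $A$ of norm at most $\Nm(a)$ are the unit multiples of its two generators. So both alternatives in (3) fail, and $a$ is not integral over $A$.
\end{example}

\section{Ideals in the Natural Numbers}
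\label{sec: N}

\subsection{Ideal Prime Factors}

Let $A \subseteq \NN$ be a nonzero ideal with smallest positive element $m_0(A)$. The vertices of $N_p(A)$ have the form $(v_p(a), \log a)$ with $a$ a generator of $A$, and the rightmost comes from $m_0(A)$. Suppose a bounded edge joins the vertices of $a < b$. Then $b/a = x^e$ for a unique ideal prime $(p,x)$ and integer $e \geq 1$. Define the formal product
\[
\dv(A) := m_0(A) \prod_p \ \prod_{\text{edges of } N_p(A)} (p,x)^e,
\]
where $m_0(A)$ is factored into prime numbers. Only primes dividing $m_0(A)$ contribute edges.

\begin{proof}[Proof of Theorem~\ref{thm: kummer}]
We use the following facts from \cite[Thm.~1.3, Prop.~1.5, Thm.~1.6]{CHLPS}. The invariant $m_0$ is multiplicative, $N_p(AB) = N_p(A) + N_p(B)$, and two nonzero ideals are similar if and only if all their Newton polygons agree.

The slope $\log x/v_p(x)$ determines $x$, because $x$ is not a perfect power. Edges of equal slope add under Minkowski sum, so $\dv$ is multiplicative. Moreover $\dv(A)$ and the family of polygons $N_p(A)$ determine each other. Thus $\dv$ is well-defined and injective on similarity classes.

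It remains to write each ideal prime as a quotient of two classes. We have $p = \dv\langle p \rangle$. Given $(p,x)$, write $x = n/m$ in lowest terms. For large $N$ choose $a = mc$ with $p \nmid c$ and $p^N < a \leq p^N + 2m$. The segment joining the points of $p^N$ and $a$ has slope tending to $0$. So $N_p\langle p^N, a, ax \rangle$ has exactly two bounded edges, and
\[
\dv\langle p^N, a, ax \rangle = (p,x) \cdot \dv\langle p^N, a \rangle. \qedhere
\]
\end{proof}

\begin{example}
The relation $\langle 2,3 \rangle\langle 6,8,17 \rangle = \langle 3,4 \rangle\langle 4,6,17 \rangle$ belongs to the family of counterexamples to unique factorization in \cite{CHLPS}. It is explained by
\begin{align*}
\dv\langle 2,3 \rangle &= 2 \cdot (2, \tfrac32), & \dv\langle 6,8,17 \rangle &= 2 \cdot 3 \cdot (3, \tfrac43)(2, \tfrac{17}{6}),\\
\dv\langle 3,4 \rangle &= 3 \cdot (3, \tfrac43), & \dv\langle 4,6,17 \rangle &= 2^2 \cdot (2, \tfrac32)(2, \tfrac{17}{6}).
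\end{align*}
Note that $\dv$ does not reflect divisibility, since $\langle 2 \rangle$ does not divide $\langle 2,3 \rangle$.
\end{example}

\subsection{Oscillation of the Type}

We prove Theorem~\ref{thm: type} using ideals whose Newton polygon at $5$ has three edges. A chain of carries along the middle edge records $k$ modulo $q$. Depending on the result, it either stops or continues along the next edge.

Let $n := 10001$, let $k \geq 1$, and put $h := 2k$. A \textbf{monomial} of degree $k$ is an integer
\[
[a,b,c] := 5^{3h - a - b - c}\, n^{a + 2b + 3c}, \qquad 0 \leq a, b, c \leq h,
\]
and its \textbf{level} is $a + b + c$. Degrees and exponents add under multiplication. The monomials $[a,0,0]$, $[h,b,0]$, and $[h,h,c]$ are \textbf{extreme}. Let $e_j$ be the extreme monomial of level $j$, and put $e_{-1} := 0$. Then $e_j > 2000e_{j-1}$, and every other monomial of level $j$ is at least $ne_j$.

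Now suppose $k > q$. Let $d_j := e_j$ for even $j$, and for odd $j$ let
\[
d_j := \begin{cases}
6(e_j - e_{j-2}) & \text{if } j < h,\\
6e_j + e_{h-2} & \text{if } j = h + 2i - 1 \text{ with } 1 \leq i \leq q \text{ and } i \in \PP,\\
6e_j + 6e_{h-1} & \text{if } j = h + 2i - 1 \text{ with } 1 \leq i \leq q \text{ and } i \notin \PP,\\
6(e_j - e_{j-2q}) & \text{if } h + 2q < j < 2h,\\
6e_j & \text{if } j > 2h.
\end{cases}
\]
Thus $v_5(d_j) = 3h - j$ and $d_j > 300d_{j-1}$. Call the $k$ odd levels $j < h$ \textbf{special}. For special $j$ let $\Gamma_j := \langle 2,3 \rangle$ and $D_j := \{0,2,3,4,6\}$. For all other $j$ let $\Gamma_j := \NN$ and $D_j := \{0,1,2,3,4\}$. Define $w := 24e_{2h+1} + 6e_{2h-1}$ and the numerical semigroups
\[
T_k := \sum_{j=0}^{3h} \Gamma_j d_j, \qquad A_k := T_k + \NN w.
\]
Every integer $z$ has a unique \textbf{standard expansion} $z = \sum z_jd_j$ with $z_0 \in \ZZ$ and $z_j \in D_j$ for $j \geq 1$.

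\begin{lemma}
\label{lemma: digits}
Let $z \in \ZZ$.
\begin{enumerate}
\item If $5^{3h-j}$ divides $z$ and $z \geq 7d_j$, then $z \in T_k$.
\item $z \in T_k$ if and only if $z_0 \geq 0$ in the standard expansion.
\item Suppose $z = \sum c_jd_j$ with $c_j \in \ZZ$, and $c_j \in D_j$ for $j > i$. Then $z \in T_k$ if and only if $\sum_{j \leq i} c_jd_j \in T_k$. This fails if $c_i \in \{\pm 1\} \setminus \Gamma_i$ and $|c_j| \leq 6$ for $j < i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The standard expansion involves only levels at most $j$, and $\sum_{1 \leq i \leq j} z_id_i < 7d_j$. So $z_0 > 0$.

(2) If $z_0 \geq 0$, then $z \in T_k$. Conversely, we have $\Gamma_j = D_j + 5\NN$, and the proof of (1) shows that $5d_j \in \sum_{i<j}\Gamma_id_i$ for $j \geq 1$. So an element of $T_k$ can be put in standard form from the top down while keeping $z_0 \geq 0$.

(3) The two numbers have the same $z_0$. In the last case, if $i \geq 1$, the truncated sum is less than $2d_i$ while its standard digit at level $i$ is $c_i + 5 \geq 4$. So $z_0 < 0$. If $i = 0$, then $z_0 = -1$.
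\end{proof}

\begin{lemma}
\label{lemma: multiplicative}
If $k, l > q$, then $A_kA_l = A_{k+l}$.
\end{lemma}

\begin{proof}
Call an integer \emph{large} if it is $r$ times a monomial, with $r \in \QQ$ and $v_5(r) \geq 0$, where either $r \geq 1$ and the monomial is not extreme, or $r \geq 7$ and its level is even. Large integers of degree $k$ lie in $T_k$ by Lemma~\ref{lemma: digits}(1).

Let $B$ be the ideal generated by the eight monomials of degree $1$ with even exponents. Then $B^k \subseteq A_k$, and $e_j \in B^k$ for even $j$. The other generators of $A_k$, including $w$, have the form $re_j$ with $j$ odd, $r \geq 5$, and $v_5(r) \geq 0$. A product of two such generators is large. It therefore suffices to prove that $BA_k = A_{k+1}$.

We use primes for objects of degree $k+1$. Let $s$ be one of the generators of $B$. For even $j$ we have $se_j \in B^{k+1} \subseteq A_{k+1}$. For odd $j$ the product $s \cdot re_j$ is large unless $se_j$ is extreme. This leaves the following cases.
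\begin{itemize}
\item If $j < h$, then $s$ is $[0,0,0]$ or $[2,0,0]$. These send $d_j$ to $d_j'$ and $d'_{j+2}$ respectively, except that $[2,0,0]d_1 = d_3' + d_1'$.
\item If $h < j < 2h$, then $s$ is $[2,0,0]$ or $[2,2,0]$. The first sends $d_j$ to $d'_{j+2}$. The second sends $d_j$ to $d'_{j+4}$ if $j > h + 2q$. Otherwise it sends $d_j$ to $6e'_{j+4} + y$, where $y$ is $[h,2,0]'$ or $6[h+1,2,0]'$. Here $6e'_{j+4}$ is a sum of one or two generators of $T_{k+1}$ minus some $u' \in \{e'_h, 6e'_{h+1}\}$. The monomial in $y$ is not extreme and has level at least $h+2$, so $y - u' \in T_{k+1}$ by Lemma~\ref{lemma: digits}(1).
\item If $j > 2h$, then $s$ is $[2,2,0]$ or $[2,2,2]$. These send $d_j$ to $d'_{j+4}$ and $d'_{j+6}$. The first sends $w$ to $w'$, and the second sends $w$ to $4d'_{2h+7}$ plus a large integer.
\end{itemize}
Thus $BA_k \subseteq A_{k+1}$. Since $h \geq 2q + 2$, every generator of $A_{k+1}$ of odd level arises from this list. Those of even level lie in $B^{k+1} \subseteq BA_k$.
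\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: type}]
Let $A := A_{q+1}$, so that $A^k = A_{(q+1)k}$ by Lemma~\ref{lemma: multiplicative}. Since $(q+1)k \equiv k \bmod q$, it suffices to show that $\t(A_k) \leq 6k + 1$ for $k \in \PP$ and $\t(A_k) \geq 2^{k-1}$ for $k \notin \PP$.

Let $f := \sum_{j \geq 1}\max(D_j)d_j - d_0$. Each $D_j$ is symmetric about its midpoint, so Lemma~\ref{lemma: digits}(2) shows that $s \in T_k$ if and only if $f - s \notin T_k$. Also $2w \in T_k$ by Lemma~\ref{lemma: digits}(1), so $A_k = T_k \cup (w + T_k)$. Hence
\[
I := \{s \in \ZZ : f - s \notin A_k\} = \{s \in T_k : s + w \in T_k\}.
\]
The type of $A_k$ is the number of elements of $I$ which are minimal with respect to adding elements of $A_k$. If $m$ is the number which are minimal with respect to $T_k$, then $m/2 \leq \t(A_k) \leq m$.

Telescoping along the middle edge gives $w = \sum_{j > h} w_jd_j - u$. Here $w_{2h+1} = 4$, we have $w_j = 1$ for $h < j < 2h$ with $j \equiv 2h - 1 \bmod 2q$, all other $w_j$ vanish, and
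\[
u = d_{h-2} \ \text{ if } k \in \PP, \qquad u = 6e_{h-1} = \sum_{j \text{ special}} d_j \ \text{ if } k \notin \PP.
\]

Suppose $k \in \PP$. Then $u \in I$. If $w_j > 0$, then $5d_j - u \in T_k$ by Lemma~\ref{lemma: digits}(1), so $(5 - w_j)d_j \in I$. Let $s \in I$ have standard digits $s_j$. If $s_j + w_j \geq 5$ for some $j > h$, then $s \in (5 - w_j)d_j + T_k$. Otherwise Lemma~\ref{lemma: digits}(3), applied to $s + w$ with $i = h$, gives $s \in u + T_k$. Therefore $m \leq 3h + 1 = 6k+1$.

Suppose $k \notin \PP$. Consider the $2^k$ distinct numbers $s = \sum_{j \text{ special}} s_jd_j$ with $s_j \in \{3,4\}$. The special coefficients of $s + w$ are $2$ or $3$, so $s \in I$. We show that $s - g \notin I$ for each generator $g$ of $T_k$, using Lemma~\ref{lemma: digits}(3). If $g = d_i$ with $i$ not special, then $s - g$ has coefficient $-1$ at level $i$, so $s - g \notin T_k$. If $g$ is $2d_i$ or $3d_i$ with $i$ special, then the coefficients of $s - g$ and $s - g + w$ at level $i$ are $(0,-1)$, $(1,0)$, or $(2,1)$. In each case one of the two numbers is not in $T_k$. Thus every such $s$ is minimal, and $m \geq 2^k$.
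\end{proof}

\begin{thebibliography}{CHLPS26}

\bibitem[Ber90]{Berkovich} V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[Bor16]{Borger} J.~Borger, \emph{Witt vectors, semirings, and total positivity}, in: Absolute arithmetic and $\mathbb{F}_1$-geometry, Eur. Math. Soc., 2016.

\bibitem[CHLPS26]{CHLPS} J.~Chen, T.~Hyde, D.~Laurens, J.~Piermarini, and H.~Simons, \emph{The arithmetic of semirings, Part I: Ideals}, arXiv:2607.10778.

\bibitem[Cou66]{Courrege} P.~Courr\`ege, \emph{Sur la forme int\'egro-diff\'erentielle des op\'erateurs de $C_k^\infty$ dans $C$ satisfaisant au principe du maximum}, S\'eminaire Brelot--Choquet--Deny 10 (1965/66), exp.~2.

\bibitem[FM26]{FM} N.~Friedenberg and K.~Mincheva, \emph{Integral closure for (additively idempotent) semirings}, arXiv:2607.11219.

\bibitem[Fri21]{Fritz} T.~Fritz, \emph{Abstract Vergleichsstellens\"atze for preordered semifields and semirings II}, arXiv:2112.05949.

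\bibitem[Jun15]{Jun} J.~Jun, \emph{Valuations of semirings}, arXiv:1503.01392.

\bibitem[KK10]{KK} V.~Kala and M.~Korbel\'a\v r, \emph{Congruence-simple subsemirings of $\QQ^+$}, Semigroup Forum 81 (2010), 286--296.

\bibitem[Kri64]{Krivine} J.-L. Krivine, \emph{Anneaux pr\'eordonn\'es}, J. Analyse Math. 12 (1964), 307--326.

\bibitem[Lin84]{Lind} D.~A. Lind, \emph{The entropies of topological Markov shifts and a related class of algebraic integers}, Ergodic Theory Dynam. Systems 4 (1984), 283--300.

\bibitem[Lor39]{Lorenzen} P.~Lorenzen, \emph{Abstrakte Begr\"undung der multiplikativen Idealtheorie}, Math. Z. 45 (1939), 533--553.

\bibitem[Nai63]{Naimark} M.~A. Naimark, \emph{On commuting unitary operators in spaces with indefinite metric}, Acta Sci. Math. (Szeged) 24 (1963), 177--189.

\bibitem[Tol16]{Tolliver} J.~Tolliver, \emph{Extension of valuations in characteristic one}, arXiv:1605.06425.

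\end{thebibliography}

\end{document}
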